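\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,centering,textwidth=6in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Xc}{\mathcal{X}}

\title[Jordan groups and conic bundles]
{Jordan groups and conic bundles without minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

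\begin{document}

\begin{abstract}
A group is {\sl Jordan} if its finite subgroups have normal commutative
subgroups of bounded index. Bandman and Zarhin proved that, in
characteristic zero, the group $\Bir(X)$ is Jordan, and even strongly
Jordan, if $X$ is a conic bundle without rational sections over a
non-uniruled variety $Y$. Their proof rests on the work of Prokhorov and
Shramov on $\Bir(Y)$, and through it on the minimal model program.

We give a short proof that uses neither. Among certain integer-valued
``degrees'' of divisors on $Y$ we choose one for which the canonical class
has the least degree. This is possible because the canonical class is
pseudo-effective. The chosen degree vanishes on every divisor contracted by
a birational automorphism, which allows us to work on $Y$ itself.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic
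{\sl zero}. Varieties are irreducible and, unless another field is named,
defined over $k$. For a variety $X$ we denote by $k(X)$ its function field
and by $\Bir(X)$ its group of birational automorphisms. If $X$ is smooth
and projective, then $K_X$ is a canonical divisor and $q(X)$ is the
irregularity. The sign $\sim$ stands for linear equivalence.

\subsection{Jordan groups}

We use the terminology of \cite{Popov,BZ}.

\begin{defn}
A group $G$ is
\begin{itemize}
\item {\sl bounded} if the orders of its finite subgroups are bounded;
\item {\sl Jordan} if, for some integer $J$, each finite subgroup of $G$
has a normal commutative subgroup of index at most $J$;
\item {\sl strongly Jordan} if it is Jordan and, for some integer $m$, each
finite commutative subgroup of $G$ has a set of at most $m$ generators.
\end{itemize}
\end{defn}

\subsection{Jordan properties of $\Bir(X)$}

Two results form the background.
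\begin{itemize}
\item If $Y$ is {\sl non-uniruled}, then $\Bir(Y)$ is strongly Jordan
(Prokhorov and Shramov \cite[Th.~1.8 and Remark 6.9]{PS}).
\item If $Y$ is an abelian variety of positive dimension, then
$\Bir(Y\times\BP^1)$ is {\sl not} Jordan (Zarhin \cite{Zarhin}).
\end{itemize}

As in \cite[Sect.~3]{BZ}, a {\sl conic bundle} is a surjective morphism
$f\colon X\to Y$ of smooth projective varieties of positive dimension whose
generic fiber $\Xc_f$ is a smooth absolutely irreducible curve of genus
zero over $k(Y)$. Our aim is a simpler proof of the following theorems of
Bandman and Zarhin \cite{BZ}. The first one answers a question of Prokhorov
and Shramov.

\begin{thm}\label{abelian}
Let $f\colon X\to Y$ be a conic bundle over an abelian variety. If $\Xc_f$
has no $k(Y)$-points, then $\Bir(X)$ is strongly Jordan, with constants $J$
and $m$ that depend only on $\dim(X)$.
\end{thm}

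The main theorem allows any non-uniruled base.

\begin{thm}\label{main}
Let $f\colon X\to Y$ be a conic bundle over a non-uniruled variety. If
$\Xc_f$ has no $k(Y)$-points, then $\Bir(X)$ is strongly Jordan.
\end{thm}

It may also be stated in terms of closed fibers.

\begin{thm}\label{mainbis}
Let $f\colon X\to Y$ be a surjective morphism of smooth projective
varieties with general fiber $\BP^1$. If $Y$ is non-uniruled and $f$ has no
rational section, then $\Bir(X)$ is strongly Jordan.
\end{thm}

\subsection{Earlier proofs and the present one}

The proof in \cite{BZ} treats the fiber and the base separately. For the
fiber, Shramov \cite[Sect.~4]{Shramov} replaced the computations with
quadratic forms by a short fixed point argument, which we adopt. The deep
part concerns the base. There \cite{BZ} relies on \cite{PS}, where the
minimal model program with scaling \cite{BCHM} is used twice: to construct
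a {\sl quasi-minimal model} of $Y$, and to show that birational
automorphisms of this model contract no divisors. The later treatments of
general non-uniruled $Y$ that we know of, such as \cite[Sect.~3]{LMZ}, also
use these models.

Our contribution is to replace that theory by two elementary statements,
Lemmas \ref{minimum} and \ref{findim}. They provide an open subset
$U\subset Y$ such that $\Bir(Y)$ permutes the prime divisors of $U$, and
the hyperplane bundle has a {\sl finite-dimensional} space of sections over
$U$. We then follow the plan of \cite[Lemma 5.2 and Prop.~6.2]{PS}, with
$U$ in place of the quasi-minimal model. Actions of this kind on open
subsets were studied by Cantat and Cornulier \cite{CC}. The removal of
divisors from $Y$ was suggested by the divisorial Zariski decomposition of
$K_Y$ \cite{Nakayama}, which does not enter the proof.

No result on Jordan groups is assumed. Apart from classical facts, recalled
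where they are needed, we use only the following theorem of Boucksom,
Demailly, P\u{a}un and Peternell \cite[Cor.~0.3]{BDPP}.

\begin{thm}\label{BDPP}
If $Y$ is a smooth projective non-uniruled variety, then $K_Y$ is
pseudo-effective. That is, for every ample divisor $H$ and every integer
$j\ge 1$, some positive multiple of $jK_Y+H$ is linearly equivalent to an
effective divisor.
\end{thm}

This statement follows from the results on minimal models that underlie the
earlier proofs, but it has a much shorter independent proof, given in the
textbook \cite[Sect.~11.4.C]{Laz}. It is stated there over $\BC$. It holds
over $k$ by the Lefschetz principle, since an extension of algebraically
closed ground fields changes neither uniruledness nor the dimensions of
spaces of sections.

Section \ref{groups} contains a lemma on finite groups, and Section
\ref{conics} two lemmas on conic bundles. The new argument is in Section
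\ref{divisors}. Theorems \ref{abelian}--\ref{mainbis} are proved in Section
\ref{proofs}.

\section{Group theory}\label{groups}

Minkowski's theorem says that $\GL(N,\BZ)$ is bounded for every $N$
\cite[Th.~1]{Serre}. Hence $\Aut(M)$ is bounded for every finitely
generated commutative group $M$, because
$\Aut(M)\to\Aut(M/M_{\mathrm{tors}})$ has finite kernel.

The counting argument in the next lemma is due to Klyachko
\cite[Lemma 2.8]{PS}.

\begin{lem}\label{group}
Let $G_1$ be a normal subgroup of a group $G$, and let
$\tau\colon G_1\to Q$ be a homomorphism to a commutative group. Suppose
that the finite subgroups of $G/G_1$ have order at most $b$, those of
$\ker(\tau)$ have order at most $c$, and those of $Q$ are generated by at
most $r$ elements. Then $G$ is strongly Jordan, with $J=bc^{r+c}$ and
$m=b+r+c$.
\end{lem}

\begin{proof}
For a finite subgroup $\Bc\subset G$ put $\Bc_1=\Bc\cap G_1$ and
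$\Bc_2=\Bc\cap\ker(\tau)$. Then $\Bc_1$ is generated by at most $r+c$
elements, and $\Bc$ by at most $b+r+c$. Since $\Bc_1/\Bc_2$ is commutative,
the conjugates in $\Bc_1$ of an element $x\in\Bc_1$ lie in $x\Bc_2$. So the
centralizer of $x$ in $\Bc_1$ has index at most $c$. Intersecting the
centralizers of the generators, we see that the center of $\Bc_1$ has index
at most $c^{r+c}$ in $\Bc_1$. This center is normal in $\Bc$, and
$[\Bc:\Bc_1]\le b$.
\end{proof}

\section{Conic bundles}\label{conics}

We use non-uniruledness of a variety $Y$ in its standard form
\cite[Ch.~IV, Sect.~1]{Kollar}:
\begin{itemize}
\item[$(*)$] for every variety $T$, every dominant rational map
$T\times\BP^1\dashrightarrow Y$ factors through the projection to $T$.
\end{itemize}

In this section $f\colon X\to Y$ is a conic bundle and
$F=k(Y)\subset k(X)$. Both statements below appear in \cite{BZ}; for the
second, see also \cite{GA}.

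\begin{lem}\label{exact}
If $Y$ is non-uniruled, then there is an exact sequence
$$\{1\}\to\Aut_F(\Xc_f)\to\Bir(X)\xrightarrow{\ \rho\ }\Bir(Y).$$
\end{lem}

\begin{proof}
Choose a finite extension $F'=k(T)$ of $F$ over which $\Xc_f$ becomes the
projective line. Then $k(X)\subset F'(t)=k(T\times\BP^1)$. Let $\sigma$ be
a $k$-automorphism of $k(X)$. Applying $(*)$ to the embedding
$\sigma|_F\colon F\to F'(t)$, we get $\sigma(F)\subset F'\cap k(X)$. This
intersection equals $F$, because $\Xc_f$ is absolutely irreducible and so
$F$ is algebraically closed in $k(X)$. The same applies to $\sigma^{-1}$,
whence $\sigma(F)=F$. Restriction to $F$ defines $\rho$. Its kernel
consists of the birational automorphisms of the smooth projective $F$-curve
$\Xc_f$, and these are biregular.
\end{proof}

\begin{lem}\label{four}
If $\Xc_f(F)=\emptyset$, then every finite subgroup $\Bc$ of
$\Aut_F(\Xc_f)$ has order at most $4$.
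\end{lem}

\begin{proof}
We follow \cite[Sect.~4]{Shramov}. Let $1\ne u\in\Bc$. Over $\bar F$ the
curve is $\BP^1$, and $u(z)=\zeta z$ in a suitable coordinate $z$. Here
$\zeta\ne1$ is a root of unity, so $\zeta\in k\subset F$. The derivatives
of $u$ at its two fixed points $0$ and $\infty$ are $\zeta$ and
$\zeta^{-1}$. These points are not $F$-rational, so some
$\gamma\in\Gal(\bar F/F)$ interchanges them. Thus
$\zeta^{-1}=\gamma(\zeta)=\zeta$, that is, $\zeta=-1$.

It follows that $\Bc$ has exponent at most $2$ and is commutative. Hence it
preserves the pair $\{0,\infty\}$ of fixed points of a given $u\ne1$. Its
only elements that fix both points are $z\mapsto\pm z$, and so $|\Bc|\le4$.
\end{proof}

\section{Divisors}\label{divisors}

In this section $Y$ is a smooth projective {\sl non-uniruled} variety of
dimension $n\ge1$. We fix a very ample divisor $H$ and write
$\deg(E)=E\cdot H^{n-1}$ for a divisor $E$. The coefficient of a prime
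divisor $D$ in $E$ is denoted by $\ord_D(E)$.

Each $g\in\Bir(Y)$ is a morphism outside a closed set of codimension at
least $2$. So it defines an additive pullback $g^*$ on the divisors of $Y$,
which preserves effectivity and linear equivalence. We say that $g$
{\sl contracts} a prime divisor $D$ if the closure $g(D)$ of its image has
codimension at least $2$. A given $g$ contracts only finitely many prime
divisors. If $D$ is not one of them, then $g$ identifies the discrete
valuation rings of $D$ and $g(D)$. In this case $g^{-1}$ takes $g(D)$ back
to $D$, and
\begin{equation}\label{coef}
\ord_D(g^*E)=\ord_{g(D)}(E)\quad\text{for every divisor }E.
\end{equation}
Finally, the zero divisor $R_g\ge0$ of the Jacobian determinant of $g$
contains every divisor contracted by $g$, and
\begin{equation}\label{jac}
g^*K_Y\sim K_Y-R_g.
\end{equation}

Let $S$ be the set of prime divisors that are contracted by {\sl at least
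one} element of $\Bir(Y)$.

\begin{defn}
A {\sl degree function} is a homomorphism $\ell\colon\Pic(Y)\to\BZ$ such
that $\ell(D)\ge0$ for all prime divisors $D$, and $\ell(D)\ge\deg(D)$ for
all but finitely many of them.
\end{defn}

\begin{lem}\label{minimum}
There is a degree function $\ell$ that vanishes on $S$. In particular, $S$
is finite.
\end{lem}

\begin{proof}
Degree functions exist, since $\deg$ is one. By Theorem \ref{BDPP}, each
degree function $\ell$ satisfies $j\ell(K_Y)+\ell(H)\ge0$ for all $j\ge1$,
so $\ell(K_Y)$ is a nonnegative integer. Choose $\ell$ for which this
integer is {\sl minimal}.

Let $g\in\Bir(Y)$ and put
$$\ell'(E)=\ell\bigl(g^*((g^{-1})^*E)\bigr).$$
For a prime divisor $D$ the divisor $g^*((g^{-1})^*D)$ is effective. If $g$
does not contract $D$, then this divisor contains $D$, by \eqref{coef}
applied twice, and so $\ell'(D)\ge\ell(D)$. Thus $\ell'$ is a degree
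function. Minimality and \eqref{jac} give
$$\ell(K_Y)\le\ell'(K_Y)=\ell(K_Y)-\ell(R_g)-\ell(g^*R_{g^{-1}})
\le\ell(K_Y)-\ell(R_g).$$
Hence $\ell$ vanishes on each component of $R_g$. As $g$ is arbitrary,
$\ell$ vanishes on $S$. Since $\ell$ is positive on all but finitely many
prime divisors, $S$ is finite.
\end{proof}

Let $U\subset Y$ be the complement of the union of the divisors in $S$.

\begin{lem}\label{findim}
The $k$-vector space $V=H^0(U,\mathcal{O}_Y(H))$ is finite-dimensional.
\end{lem}

\begin{proof}
Take $\ell$ as in Lemma \ref{minimum}, and a point $y\in U(k)$ outside the
finitely many prime divisors $D$ with $\ell(D)<\deg(D)$. Let $0\ne s\in V$,
and let $Z=\sum a_iD_i\ge0$ be the closure in $Y$ of the zero divisor of
$s$. Then $Z-H$ is linearly equivalent to an integral combination of
members of $S$, so $\ell(Z)=\ell(H)$. The multiplicity of a projective
variety at a point is at most its degree. Therefore the order of vanishing
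of $s$ at $y$ is
$$\sum_{D_i\ni y}a_i\mult_y(D_i)\le\sum_{D_i\ni y}a_i\deg(D_i)
\le\ell(Z)=\ell(H).$$
So a trivialization of $\mathcal{O}_Y(H)$ near $y$ embeds $V$ in the
finite-dimensional space $\mathcal{O}_{Y,y}/\mathfrak{m}_y^{\ell(H)+1}$.
\end{proof}

The group $\Bir(Y)$ permutes the prime divisors $D\notin S$. Indeed, $g(D)$
is a divisor, and if $g'$ contracted it, then $g'g$ would contract $D$. By
\eqref{coef}, the resulting action on the divisors of $U$ is given by
$g\cdot(E|_U)=((g^{-1})^*E)|_U$. It preserves principal divisors, so
$\Bir(Y)$ acts on
$$P=\Pic(U)=\Pic(Y)/\langle S\rangle,$$
where $\langle S\rangle$ is generated by the classes of the members of $S$.
Let $h\in P$ be the class of $H$.

\begin{lem}\label{stab}
The stabilizer of $h$ in $\Bir(Y)$ is finite.
\end{lem}

\begin{proof}
View the nonzero elements of $V$ as the rational functions $\varphi$ with
$\dv(\varphi)+H\ge0$ on $U$. By Lemma \ref{findim}, a basis of $V$ defines
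a rational map $\iota\colon Y\dashrightarrow\BP^N$. Since $V$ contains
$H^0(Y,\mathcal{O}_Y(H))$, the map $\iota$ is birational onto the closure
$Y'$ of its image. Let $L$ be the linear algebraic group of projective
transformations of $\BP^N$ that preserve $Y'$.

If $g$ fixes $h$, then $g^*H=H+\dv(\psi)$ on $U$ for some $\psi\in k(Y)^*$.
For $0\ne\varphi\in V$ we have
$$\dv\bigl(\psi\cdot(\varphi\circ g)\bigr)+H=g^*(\dv(\varphi)+H)\ge0
\quad\text{on }U.$$
Thus $\varphi\mapsto\psi\cdot(\varphi\circ g)$ is an injective, hence
bijective, linear map $V\to V$. This means that $\iota g\iota^{-1}$ is the
restriction to $Y'$ of an element of $L$. It remains to show that $L$ is
finite.

If not, $L$ contains a subgroup $L_1$ isomorphic to $\mathbb{G}_a$ or
$\mathbb{G}_m$. The fixed locus of a nontrivial projective transformation
is a finite union of proper linear subspaces, while $Y'$ is irreducible and
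lies in no hyperplane. So $L_1$ acts nontrivially on $Y'$, and the action
map $Y'\times L_1\to Y'$ contradicts $(*)$.
\end{proof}

We now need some classical facts. The Picard variety $A=\Pic^0(Y)$ is an
abelian variety of dimension $q(Y)$, and the N\'eron--Severi group
$\Pic(Y)/A(k)$ is finitely generated. A birational morphism of smooth
projective varieties induces an isomorphism of their Picard varieties.
Consequently $g\mapsto(g^{-1})^*$ is an action of $\Bir(Y)$ on $A$ by
automorphisms of an abelian variety. (If $p\colon W\to Y$ resolves the
indeterminacy of $g$, then $g^*=p_*(gp)^*$, which equals
$(p^*)^{-1}(gp)^*$ on $A$.) For any abelian variety $A$, the finite
subgroups of $A(k)$ are generated by at most $2\dim(A)$ elements, and
$\End(A)$ is a free $\BZ$-module of rank at most $4\dim(A)^2$
\cite[Sect.~6 and 19]{Mumford}.

Let $Q$ be the image of $A(k)$ in $P$. It is stable under $\Bir(Y)$.

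\begin{cor}\label{base}
There are a normal subgroup $\Gamma\subset\Bir(Y)$ with bounded quotient
and a homomorphism $\tau\colon\Gamma\to Q$ with finite kernel. Every finite
subgroup of $Q$ is generated by at most $2q(Y)+|S|$ elements.
\end{cor}

\begin{proof}
The group $\Bir(Y)$ acts on the finitely generated commutative group
$M=\End(A)\oplus P/Q$, where the action on $\End(A)$ is by composition on
the left. Let $\Gamma$ be the kernel. Then $\Bir(Y)/\Gamma\subset\Aut(M)$
is bounded. The group $\Gamma$ acts trivially on $P/Q$. It fixes
$\mathrm{id}_A\in\End(A)$, so it also acts trivially on $A$ and on $Q$.
Hence $\tau(g)=g\cdot h-h$ lies in $Q$ for $g\in\Gamma$, and
$$\tau(g_1g_2)=\tau(g_1)+g_1\cdot\tau(g_2)=\tau(g_1)+\tau(g_2).$$
The kernel of $\tau$ is finite by Lemma \ref{stab}.

The kernel of $A(k)\to Q$ lies in $\langle S\rangle$. So the preimage in
$A(k)$ of a finite subgroup of $Q$ is finitely generated, of free rank at
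most $|S|$. Its torsion subgroup needs at most $2q(Y)$ generators, which
proves the last assertion.
\end{proof}

\section{Jordan properties of $\Bir$}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho$ from Lemma \ref{exact}, and $\Gamma$ and $\tau$ from Corollary
\ref{base}. Put $G=\Bir(X)$ and $G_1=\rho^{-1}(\Gamma)$. Then $G/G_1$
embeds in $\Bir(Y)/\Gamma$, so it is bounded. By Lemmas \ref{exact} and
\ref{four}, the finite subgroups of the kernel of
$\tau\circ\rho\colon G_1\to Q$ have order at most $c=4\,|\ker(\tau)|$. Now
apply Lemma \ref{group} with $r=2q(Y)+|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbis}]
Over a dense open subset of $Y$ the morphism $f$ is smooth with closed
fibers $\BP^1$. By semicontinuity, the smooth projective curve $\Xc_f$ has
$h^0(\mathcal{O})=1$ and $h^1(\mathcal{O})=0$. So it is absolutely
irreducible of genus zero. Its $k(Y)$-points are the rational sections of
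$f$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Put $n=\dim(Y)$. Birational automorphisms of an abelian variety are
biregular, and $\Bir(Y)=Y(k)\rtimes\End(Y)^*$. The group $\End(Y)^*$ acts
faithfully on $\End(Y)$, so it embeds in $\GL(4n^2,\BZ)$. Apply Lemma
\ref{group} to $G=\Bir(X)$, $G_1=\rho^{-1}(Y(k))$ and
$\rho\colon G_1\to Y(k)$. We may take $c=4$, $r=2n$, and for $b$
Minkowski's bound for $\GL(4n^2,\BZ)$.
\end{proof}

\begin{rem}
Corollary \ref{base} and Lemma \ref{group} also reprove the results of
\cite{PS} on a non-uniruled variety $Y$: the group $\Bir(Y)$ is strongly
Jordan, and it is bounded if $q(Y)=0$, since then $Q=0$.
\end{rem}

\begin{rem}
The variety $X$ enters the proof of Theorem \ref{main} only through the
extension $k(X)/k(Y)$, and $Y$ may be replaced by any smooth projective
model. So the theorem holds for singular varieties as well, with $\Xc_f$
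understood as the smooth projective model of the generic fiber.
\end{rem}

\end{document}
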